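\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Qc}{\mathcal{Q}}

\begin{document}

\title[$\SL_2(\Z)$-tilings of the torus and their corners]
{$\SL_2(\Z)$-tilings of the torus, triangulated polygons and corner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morier-Genoud, Ovsienko and Tabachnikov classified the doubly antiperiodic
$\SL_2$-tilings with a positive rectangular fundamental domain.
We give a short self-contained proof of their theorem.
The four corners of the domain form a unimodular matrix, and the domain grows
from this matrix by insertion of sums of adjacent columns and of adjacent rows.
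Each insertion glues one triangle to one of two polygons.
\end{abstract}

\maketitle

\section{Introduction}

A frieze pattern, in the sense of Coxeter~\cite{Cox}, is a strip of numbers,
bordered by $1$'s, in which all the adjacent $2\times2$-minors are equal to~$1$.
Conway and Coxeter~\cite{CoCo} proved that
\emph{the friezes of positive integers are classified by triangulated polygons}.
The link between the two is the \emph{quiddity}, the list of the numbers of
triangles at the successive vertices of the polygon; see~\cite{Mor} for a survey.

Keeping the condition on the minors and filling the whole plane, one obtains the
\emph{$\SL_2$-tilings} of~\cite{ARS,BeRe}.
This note is about the tilings made of copies of a positive rectangle $P$ and of
$-P$, arranged as on a chessboard; see Figure~\ref{TilFig}.
Morier-Genoud, Ovsienko and Tabachnikov~\cite{MOT} showed that
\emph{such a tiling amounts to two quiddities and a positive matrix
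$M\in\SL_2(\Z)$, subject to two inequalities}.

\begin{figure}[hbtp]
$$
\begin{array}{rrrr|rrrr}
\mathbf{2}&5&3&\mathbf{1}&-2&-5&-3&-1\\
5&13&8&3&-5&-13&-8&-3\\
\mathbf{3}&8&5&\mathbf{2}&-3&-8&-5&-2\\
\hline
-2&-5&-3&-1&2&5&3&1\\
-5&-13&-8&-3&5&13&8&3\\
-3&-8&-5&-2&3&8&5&2
\end{array}
$$
\caption{Part of a $(4,3)$-antiperiodic tiling. The corners of $P$ are in bold.}
\label{TilFig}
\end{figure}

We know of two earlier approaches to this result.
The proof in~\cite{MOT} uses Dodgson's identity to show that the tiling is tame,
that is, its adjacent $3\times3$-minors vanish.
It then takes from the Conway-Coxeter theory the equivalence between quiddities
and non-oscillating discrete Hill equations, and obtains positivity by locating
the sign changes of solutions.
Short~\cite{Sho} classified all tame tilings by pairs of paths in the Farey
graph, in a framework that takes in the antiperiodic case;
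see~\cite{KSSZ} for a recent extension.
On that route one factors the entries as determinants, and then reads positivity
and triangulations from the geometry of the graph.

Our proof is a single induction on the size of $P$.
It needs no tameness, no oscillation theory and no Farey graph, and it does not
use the Conway-Coxeter theorem.
The only fact assumed is that a triangulated $n$-gon has $n-2$ triangles.

The idea is to replace $M$, which is the upper left $2\times2$-block of $P$, by
the matrix $N$ formed by the \emph{four corners} of $P$.
Inserting the sum of two adjacent columns of $P$ may change $M$, but it never
changes $N$, and it obviously preserves positivity.
The classification thus reduces to the case $P=N$.
The two inequalities of~\cite{MOT} turn out to say that the two off-diagonal
corners are positive.

The tools themselves are classical.
Gluing and cutting one triangle at a time is the method of Conway and
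Coxeter~\cite{CoCo}, and the growth argument in Lemma~\ref{DelLem} is the usual
way to find a $1$ in the quiddity of a frieze; see, e.g.,~\cite{Smi}.
The recurrences of Lemma~\ref{RecLem} are in~\cite{Cox,BeRe,MOT}.
Bessenrodt, Holm and J{\o}rgensen~\cite[Section~12]{BHJ} delete rows and columns
of everywhere positive tilings in order to study the minimal entry.
Our contribution is to run the induction on the antiperiodic tilings themselves,
with the corner matrix as its invariant.

\section{Tilings and quiddities}

In this section, we fix the notation and record how quiddities are generated.

\subsection{Antiperiodic tilings}
Let $T=(a_{i,j})_{i,j\in\Z}$ be an array of integers, with rows $R_i$ and
columns $C_j$.
For two columns $X$ and $Y$, consider the sequence of their adjacent minors
$$
[X,Y]:=\left(X_iY_{i+1}-X_{i+1}Y_i\right)_{i\in\Z}.
$$
This bracket is bilinear and skew-symmetric.
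We identify a constant sequence with its value.
The array $T$ is an \emph{$\SL_2$-tiling} if $[C_j,C_{j+1}]=1$ for all $j$.
It is \emph{$(n,m)$-antiperiodic} if $C_{j+n}=-C_j$ and $R_{i+m}=-R_i$ for all
$i,j$. For a tiling, this forces $n,m\geq2$.

Denote by $\Tc_{n,m}$ the set of $(n,m)$-antiperiodic $\SL_2$-tilings whose block
$$
P=(a_{i,j})_{0\leq i\leq m-1,\;0\leq j\leq n-1}
$$
is positive, i.e., has only positive entries.
As in~\cite{MOT}, the positive domain is placed at the origin.
This only fixes the numbering of rows and columns, since every positive
$m\times n$-rectangle of such a tiling is a copy of $P$.
Note that a tiling in $\Tc_{n,m}$ has no zero entries, and that its transpose
belongs to $\Tc_{m,n}$.

\subsection{Gluing a triangle}
Take a triangulated convex $n$-gon with vertices $0,\ldots,n-1$ in cyclic order,
and let $q_j$ be the number of triangles at the vertex~$j$.
The sequence $q=(q_0,\ldots,q_{n-1})$ is a \emph{quiddity of order $n$}, and
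$\Qc_n$ denotes the set of these sequences.
A $2$-gon is a segment, so that $\Qc_2=\{(0,0)\}$.

For any sequence $q=(q_0,\ldots,q_{n-1})$ and $1\leq k\leq n-1$, put
$$
g_k(q):=(q_0,\ldots,q_{k-2},\;q_{k-1}+1,\;1,\;q_k+1,\;q_{k+1},\ldots,q_{n-1}).
$$

\begin{lem}\label{QuidLem}
For $n\geq3$, the quiddities of order $n$ are exactly the sequences $g_k(p)$ with
$p\in\Qc_{n-1}$ and $1\leq k\leq n-2$.
\end{lem}

\begin{proof}
Gluing a triangle to the side $(k-1,k)$ of a triangulated $(n-1)$-gon changes its
quiddity $p$ into $g_k(p)$.
Conversely, in a triangulated $n$-gon, the $n-1$ sides $(0,1),\ldots,(n-2,n-1)$
are shared out among $n-2$ triangles, so some triangle has two of them.
These are $(k-1,k)$ and $(k,k+1)$ for some $1\leq k\leq n-2$.
Cut this triangle off.
\end{proof}

\section{The main theorem}

We now state the classification in two forms.
Both are proved in Section~\ref{PSec}.

\subsection{Classification}
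The following is Theorem~2 of~\cite{MOT}, with the correspondence constructed
there. A periodic sequence is identified with its period starting at the
index~$0$.

\begin{thm}\label{MainThm}
Let $n,m\geq2$. For every $T\in\Tc_{n,m}$, there are unique integer sequences $q$
and $q'$, periodic with periods $n$ and $m$, such that
\begin{equation}\label{RecEq}
C_{j-1}+C_{j+1}=q_j\,C_j,\qquad R_{i-1}+R_{i+1}=q'_i\,R_i
\qquad(i,j\in\Z).
\end{equation}
Put
$$
M=\begin{pmatrix}a&b\\c&d\end{pmatrix}:=
\begin{pmatrix}a_{0,0}&a_{0,1}\\a_{1,0}&a_{1,1}\end{pmatrix}.
$$
Then $T\mapsto(q,q',M)$ is a bijection from $\Tc_{n,m}$ onto the set of triples
in which $q\in\Qc_n$, $q'\in\Qc_m$, and $M\in\SL_2(\Z)$ is a positive matrix
satisfying
\begin{equation}\label{IneqEq}
q_0<\frac{b}{a},\qquad q'_0<\frac{c}{a}.
\end{equation}
\end{thm}

\subsection{The corner matrix}
Let $\Gamma$ be the set of positive matrices in $\SL_2(\Z)$.
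We call
$$
N:=\begin{pmatrix}a_{0,0}&a_{0,n-1}\\a_{m-1,0}&a_{m-1,n-1}\end{pmatrix}
$$
the \emph{corner matrix} of $T$, and $(q,q',N)$ the \emph{data} of $T$.
In these terms, the three parameters become independent.

\begin{thm}\label{CornerThm}
The map $T\mapsto(q,q',N)$ is a bijection from $\Tc_{n,m}$ onto
$\Qc_n\times\Qc_m\times\Gamma$.
\end{thm}

\begin{ex}\label{MainEx}
The block $P$ of Figure~\ref{TilFig} grows from its corners in three steps:
$$
\begin{pmatrix}2&1\\3&2\end{pmatrix}\to
\begin{pmatrix}2&3&1\\3&5&2\end{pmatrix}\to
\begin{pmatrix}2&5&3&1\\3&8&5&2\end{pmatrix}\to
\begin{pmatrix}2&5&3&1\\5&13&8&3\\3&8&5&2\end{pmatrix}.
$$
The first two steps change $q$ from $(0,0)$ to $(1,1,1)$ and then to $(2,1,2,1)$.
The third changes $q'$ from $(0,0)$ to $(1,1,1)$.
\end{ex}

\section{Proof of Theorems~\ref{MainThm} and~\ref{CornerThm}}\label{PSec}

\subsection{From tilings to data}

\begin{lem}\label{RecLem}
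Every $T\in\Tc_{n,m}$ satisfies~\eqref{RecEq} for unique integer sequences $q$
and $q'$. They have periods $n$ and $m$, and $q_j=[C_{j-1},C_{j+1}]$.
\end{lem}

\begin{proof}
We have $[C_j,\,C_{j-1}+C_{j+1}]=-1+1=0$.
As $C_j$ has no zero entries, this says that the ratio
$q_j:=(a_{i,j-1}+a_{i,j+1})/a_{i,j}$ does not depend on $i$.
The ratio is clearly $n$-periodic in $j$.
Applying $[C_{j-1},\,\cdot\,]$ to $C_{j-1}+C_{j+1}=q_jC_j$ gives
$q_j=[C_{j-1},C_{j+1}]$, an integer.
For the rows, transpose.
\end{proof}

By antiperiodicity, the relations~\eqref{RecEq} with $i=j=0$ read
$C_1=q_0C_0+C_{n-1}$ and $R_1=q'_0R_0+R_{m-1}$. Therefore
\begin{equation}\label{MNEq}
M=\begin{pmatrix}1&0\\q'_0&1\end{pmatrix}N\begin{pmatrix}1&q_0\\0&1\end{pmatrix}.
\end{equation}
In particular $\det N=1$, so $N\in\Gamma$.
Moreover, \emph{$T$ is determined by its data}:
the data give $M$ by~\eqref{MNEq}, and then all the entries by~\eqref{RecEq}.

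\subsection{Inserting a column}
Let $T\in\Tc_{n,m}$ and $1\leq k\leq n-1$.
For every $j\equiv k\pmod n$, insert the column $C_{j-1}+C_j$ between $C_{j-1}$
and $C_j$, keeping $C_0$ in position~$0$.
Denote the new array by $G_k(T)$. Its columns in positions $0,\ldots,n$ are
\begin{equation}\label{InsEq}
C_0,\;\ldots,\;C_{k-1},\;\;C_{k-1}+C_k,\;\;C_k,\;\ldots,\;C_{n-1}.
\end{equation}

\begin{lem}\label{InsLem}
If $T$ has data $(q,q',N)$, then $G_k(T)$ belongs to $\Tc_{n+1,m}$ and has data
$(g_k(q),q',N)$.
\end{lem}

\begin{proof}
The array is a tiling because $[X,X+Y]=[X+Y,Y]=[X,Y]$.
Its rows are $(n+1)$-antiperiodic by construction.
The $m$-antiperiodicity and the recurrence with coefficients $q'$ are linear
conditions on each column, so they pass to sums of columns.
By~\eqref{InsEq}, the new block is positive and has the same corners.

It remains to find the new coefficients of the columns~\eqref{InsEq}.
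The inserted column is the sum of its neighbors, so its coefficient is $1$.
The right neighbor of $C_{k-1}$ has increased by $C_{k-1}$, and the left neighbor
of $C_k$ by $C_k$, so $q_{k-1}$ and $q_k$ increase by~$1$.
The other columns keep their neighbors.
\end{proof}

\subsection{Removing a column}

\begin{lem}\label{DelLem}
For $n\geq3$, every $T\in\Tc_{n,m}$ is of the form $G_k(S)$ with
$S\in\Tc_{n-1,m}$ and $1\leq k\leq n-2$.
\end{lem}

\begin{proof}
The integers $q_1,\ldots,q_{n-2}$ are positive, by~\eqref{RecEq} and the
positivity of $P$. Suppose that they are all at least $2$.
The minors $x_j:=a_{0,0}a_{1,j}-a_{1,0}a_{0,j}$ satisfy
$$
x_{j+1}=q_jx_j-x_{j-1},\qquad x_0=0,\qquad x_1=1,\qquad x_{n-1}=-x_{-1}=1.
$$
For $1\leq j\leq n-2$, the inequalities $0\leq x_{j-1}<x_j$ imply
$x_{j+1}\geq2x_j-x_{j-1}>x_j$.
Hence $x_1<\cdots<x_{n-1}$, a contradiction.

Thus $q_k=1$ for some $1\leq k\leq n-2$.
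For all $j\equiv k\pmod n$, we then have $[C_{j-1},C_{j+1}]=1$ and
$C_j=C_{j-1}+C_{j+1}$. Erase these columns $C_j$.
By the first equality, what remains is a tiling $S\in\Tc_{n-1,m}$.
By the second, $T=G_k(S)$.
\end{proof}

\subsection{The induction}
We prove Theorem~\ref{CornerThm}.
Since a tiling is determined by its data, we have to show that the set of all
data is $\Qc_n\times\Qc_m\times\Gamma$. We use induction on $n+m$.

If $n=m=2$, then $P=N$, and antiperiodicity gives $q=q'=(0,0)$.
Every $N\in\Gamma$ occurs.
Indeed, in its antiperiodic extension, shifting a $2\times2$-window by one step
replaces its two columns, or its two rows, $(X,Y)$ by $(Y,-X)$, and this
preserves the determinant.

Otherwise, transposing if necessary, we may assume that $n\geq3$.
By Lemmas~\ref{InsLem} and~\ref{DelLem}, the data of the tilings in $\Tc_{n,m}$
are exactly the triples $(g_k(p),q',N)$, where $1\leq k\leq n-2$ and $(p,q',N)$
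is the data of a tiling in $\Tc_{n-1,m}$.
By induction, $(p,q',N)$ ranges over $\Qc_{n-1}\times\Qc_m\times\Gamma$.
By Lemma~\ref{QuidLem}, $g_k(p)$ then ranges over $\Qc_n$.
This proves Theorem~\ref{CornerThm}.\qed

\subsection{The inequalities}
Fix two quiddities $q,q'$, so that $q_0,q'_0\geq0$.
Formula~\eqref{MNEq} defines a bijection $N\mapsto M$ of $\SL_2(\Z)$, with inverse
$$
N=\begin{pmatrix}a&b-q_0a\\c-q'_0a&\delta\end{pmatrix},
\qquad\hbox{where}\quad a\delta=1+(b-q_0a)(c-q'_0a).
$$
If $N$ is positive, then so is $M$ by~\eqref{MNEq}, and the positivity of the two
off-diagonal entries of $N$ is~\eqref{IneqEq}.
Conversely, if $M$ is positive and satisfies~\eqref{IneqEq}, then the three
entries $a$, $b-q_0a$, $c-q'_0a$ are positive, and hence so is $\delta$.
Theorem~\ref{MainThm} therefore follows from Lemma~\ref{RecLem} and
Theorem~\ref{CornerThm}.\qed

\section{The entries and the Farey graph}

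We close with a by-product of the proof, a variant of the determinant formulas
of~\cite[Theorem~3]{MOT} and~\cite{Sho}.

Let $T\in\Tc_{n,m}$ have data $(q,q',N)$.
By Lemma~\ref{QuidLem}, $q$ is obtained from $(0,0)$ by a sequence of operations
$g_k$.
Start with the list of two vectors $(1,0)^t,(0,1)^t$ and, for each operation
$g_k$, insert the sum of the vectors in positions $k-1$ and $k$ between them.
This is the Stern-Brocot mediant construction.
It produces vectors $v_0,\ldots,v_{n-1}$ with $\det(v_j,v_{j+1})=1$.
Read as fractions, they form a polygon in the Farey graph running from
$\frac10$ to $\frac01$.
In the same way, $q'$ produces vectors $u_0,\ldots,u_{m-1}$.

\begin{cor}
For $0\leq i\leq m-1$ and $0\leq j\leq n-1$, one has $a_{i,j}=u_i^t\,N\,v_j$.
\end{cor}

\begin{proof}
By Lemma~\ref{InsLem} and Theorem~\ref{CornerThm}, the block $P$ is obtained from
$N$ by the corresponding insertions of columns and rows.
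The formula holds when $P=N$, and by bilinearity it survives each insertion.
\end{proof}

\begin{ex}
In Example~\ref{MainEx}, the two Farey polygons are
$v=\left(\frac10,\frac21,\frac11,\frac01\right)$ and
$u=\left(\frac10,\frac11,\frac01\right)$. For instance,
$$
a_{1,1}=\begin{pmatrix}1&1\end{pmatrix}
\begin{pmatrix}2&1\\3&2\end{pmatrix}
\begin{pmatrix}2\\1\end{pmatrix}=13.
$$
\end{ex}

\end{document}
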